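# Periodic points of algebraic ℤᵈ-actions with arbitrary unitary variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lind, Schmidt and Verbitskiy proved that the growth rate of periodic components of a cyclic algebraic ℤᵈ-action converges to the entropy if the unitary variety is finite, and later if it has dimension at most d−2. We remove all hypotheses on the unitary variety, at the cost of a very thin set of period lattices. For d=2, at most (log X)^C of the ≍X² lattices of index at most X are excluded. There are no exceptions along lattices Γ⊂rℤᵈ with r→∞. In the cases where convergence along all lattices was known, we obtain the optimal error term for principal actions.

## 1. Introduction

Let $R=\mathbb Z[u_1^{\pm1},\dots,u_d^{\pm1}]$, let $\mathfrak a\ne0$ be an ideal, and let $\alpha_{\mathfrak a}$ be the $\mathbb Z^d$-action dual to $R/\mathfrak a$. Write $\mathbb S$ for the unit circle, $\mu_N$ for the $N$th roots of unity, and $U(\mathfrak a)$ for the zero set of $\mathfrak a$ in $\mathbb S^d$. The logarithmic Mahler measure of $f$ is $m(f)$.

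For a finite-index subgroup $\Gamma\subset\mathbb Z^d$ put
$$G=G_\Gamma=\{\omega\in\mathbb S^d:\omega^m=1\ \forall m\in\Gamma\},\qquad \delta=\min_{0\ne m\in\Gamma}\|m\|_\infty .$$
Then $|G|=[\mathbb Z^d:\Gamma]\ge\delta^d$. We always assume $\delta\ge2$. Let $P_\Gamma$ be the number of connected components of the group of $\Gamma$-periodic points, and set
$$\operatorname{Err}(\Gamma)=|G|^{-1}\log P_\Gamma-h(\alpha_{\mathfrak a}).$$
The problem is whether $\operatorname{Err}(\Gamma)\to0$ as $\delta\to\infty$.

An irreducible $p\in R$ is *atoral* if some element of $R\setminus(p)$ vanishes on $U(p)$. Equivalently, $\dim U(p)\le d-2$ [LSV2]. Otherwise $p$ is *toral*. The *rank* of $p$ is the dimension of its Newton polytope.

### Previously known results

- Schmidt [S, Thm. 21.1] proved $\limsup\operatorname{Err}=0$ for every $\mathfrak a\neq0$.
- Lind, Schmidt and Verbitskiy proved $\operatorname{Err}\to0$ when $U(\mathfrak a)$ is finite [LSV1], and then when $\dim U(\mathfrak a)\le d-2$ [LSV2].
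- Dimitrov and Habegger [DH, Thm. 1.2] obtained an error $O(\delta^{-\kappa})$, for some $\kappa>0$, in the corresponding Riemann sums for "essentially atoral" polynomials. The irreducible factors of these are atoral or cyclotomic in a monomial.
- For arbitrary $\mathfrak a$, Dimitrov [D] proved convergence along the lattices $N\mathbb Z^d$. This also follows from Habegger's $O(X^\varepsilon)$ count of rational points near definable sets [H1]. Dimitrov's key result is that, apart from degenerate points, only $O_\varepsilon(1)$ points of $\mu_N^d$ satisfy $|f|<e^{-\varepsilon\varphi(N)}$.
- Cheng [C] proved a polylogarithmic count of very small values on a single grid $\mu_N^2$ for the polynomial $1+u_1+u_1^{-1}+u_2+u_2^{-1}$.

### New results

Implied constants and exponents $C$ depend only on the ideal or polynomial. There are $\asymp X^d$ subgroups of $\mathbb Z^d$ of index at most $X$.

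**Theorem 1.** *Let $d\ge2$ and let $\mathfrak a$ be any nonzero ideal.*

*(a) There is a set $\mathcal B$ of subgroups, with $O(X^{d-2}(\log X)^C)$ members of index at most $X$, such that $\operatorname{Err}(\Gamma)\to0$ as $\delta\to\infty$ with $\Gamma\notin\mathcal B$.*

*(b) $\operatorname{Err}(\Gamma)\to0$ as $r\to\infty$, uniformly over all $\Gamma\subset r\mathbb Z^d$. If $\mathfrak a$ is principal, the error is $O((\log r)^C/r)$.*

*(c) Suppose $\mathfrak a=(f)$ and every toral factor of $f$ has rank $1$ or $d$, which is automatic for $d=2$. Then the count in (a) is $O((\log X)^C)$. For every $\Gamma$, with $N$ the exponent of $\mathbb Z^d/\Gamma$,*
$$|\operatorname{Err}(\Gamma)|\ll\frac{(\log\delta)^C}{\delta}+\frac{\varphi(N)}{|G|}.$$
*Moreover, for $0<\varepsilon<1$ there is $\delta_0$ with the following property. Call $\Gamma$ bad if $\delta\ge\delta_0$ and $|\operatorname{Err}(\Gamma)|>\varepsilon$. There are $O(\varepsilon^{-d})$ bad subgroups of each index. A family whose indices are totally ordered by divisibility contains $O(\varepsilon^{-d}\log\log X)$ bad subgroups of index at most $X$.*

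Theorem 1 follows from a formula valid for every $\Gamma$. Write $L(\omega)=-\log|f(\omega)|$.

**Theorem 2.** *Let $f\in R$ be irreducible of rank $d$, and let $\mathfrak a=(f)$. There are $M_0,\kappa>0$ and a set $\mathcal E$ of torsion points, on which $0<|f|<1$, such that:*

*(i) for every $\Gamma$,*
$$\operatorname{Err}(\Gamma)=-E_f(\Gamma)+O\Big(\frac{(\log\delta)^C}{\delta}\Big),\qquad E_f(\Gamma):=\frac1{|G|}\sum_{\omega\in\mathcal E\cap G}L(\omega);$$

*(ii) $\mathcal E$ has $O((\log X)^C)$ points of order at most $X$;*

*(iii) for every $N$, at most $M_0$ points of $\mathcal E\cap\mu_N^d$ have $L(\omega)\ge N^{1-\kappa}$.*

Part (iii) comes from Proposition 7, which replaces Dimitrov's threshold $\varepsilon\varphi(N)$ by $N^{1-\kappa}$ and keeps the number of exceptions bounded. Part (ii) comes from Proposition 8, a polylogarithmic count in every dimension and over all orders up to $X$ at once.

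**Theorem 3.** *Let $\mathfrak a=(f)$, where each irreducible factor of $f$ is atoral or of rank $1$. Then $\operatorname{Err}(\Gamma)=O(\log\delta/\delta)$ for all $\Gamma$.*

This is optimal for the class. Indeed $\mathbb Z[u]/((u-1)^2,u^n-1)\cong\mathbb Z\oplus\mathbb Z/n$, so $f=(u_1-1)^2$ has $\operatorname{Err}(n\mathbb Z^d)=(\log n)/n$.

**What is not proved.** We do not show that $\mathcal B$ can be taken empty. For $f$ as in Theorem 2, that theorem and (1) below show that $\operatorname{Err}\to0$ along a sequence with $\delta\to\infty$ exactly when the largest finite value of $L$ on $G$ is $o(|G|)$. That Diophantine bound remains open; see [D], [C].

## 2. Results used

Let $\lambda$ denote Haar probability measure, and put $e(t)=(e^{2\pi it_j})_j$.

**T1** ([LSW], [S]). If $f$ is the gcd of $\mathfrak a\ne0$, then $h(\alpha_{\mathfrak a})=m(f)$, and $\limsup_{\delta\to\infty}\operatorname{Err}=0$.

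**T2** (Laurent [L]). The torsion points of a subvariety $V\subset(\mathbb C^\times)^d$ lie in finitely many torsion cosets contained in $V$.

**T3** ([YC, Ch. 5]). A semialgebraic set of dimension at most $d-1$ in a fixed cube is covered by $O(\rho^{1-d})$ balls of radius $\rho\le1$. The constant depends only on the cube and on the number and degrees of the defining polynomials.

**T4** (Turán–Nazarov [N]). If $Q\in\mathbb C[z^{\pm1}]$ has at most $k$ terms and largest coefficient modulus $c>0$, then $\lambda\{|Q|\le sc\}\ll s^{1/k}$ for $0<s<1$.

**T5** (Baker [B]). For algebraic $\beta$ there is $C$ with $|\beta-\zeta|\ge n^{-C}$ for all $n\ge2$ and $\zeta\in\mu_n\setminus\{\beta\}$.

**T6** (Evertse–Schlickewei–Schmidt [ESS]). For $a_j\in\mathbb C^\times$, the equation $a_1x_1+\dots+a_nx_n=1$ has at most $\exp((6n)^{3n}(r+1))$ solutions without vanishing subsum in a subgroup of $(\mathbb C^\times)^n$ of rank $r$.

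**T7** (Mahler [M]). For each $n$ there is $c$ such that $|P(\pi)|\ge H^{-c}$ for all nonzero $P\in\mathbb Z[x]$ of degree at most $n$ and height at most $H$, where $H\ge2$. The same follows for $2\pi i$, since $|P(2\pi i)|^2$ is an integer polynomial in $\pi$.

**T8** (Binyamini–Novikov–Zak [BNZ, §1.2, Lemma 2], specialized and rescaled). Consider a subset of $[-1,2]^d$ defined by a bounded number of polynomial equations and inequalities of degree at most $D$ in $y_j,\cos2\pi y_j,\sin2\pi y_j$. Let $Y$ be a coordinate projection of it, with $\dim Y\le n$. For each $r\ge2$ there are at most $(Dr)^{O(1)}$ maps $(0,1)^n\to Y$, with all partial derivatives of order at most $r$ bounded by $3$, whose images come within $e^{-r}$ of every point of $Y$.

## 3. Reduction to Riemann sums

For $f\ne0$ with $k$ terms, and $0<\eta<1$, define
$$S_f(\Gamma)=\frac1{|G|}\sum_{\omega\in G,\ f(\omega)\ne0}\log|f(\omega)|,\qquad T_f(\Gamma,\eta)=\frac1{|G|}\sum_{\omega\in G,\ 0<|f(\omega)|<\eta}\log\frac1{|f(\omega)|}.$$
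The product of the nonzero values $f(\omega)$ is a rational integer, so $0\le S_f\le\log\|f\|_1$. We may therefore assume that $\delta$ is large in the estimates below.

**Lemma 4.** *Fix $K\ge k$ and let $\eta=\delta^{-K}$. Then $\#\{\omega\in G:|f(\omega)|\le\eta\}\ll|G|/\delta$, and*
$$S_f(\Gamma)=m(f)-T_f(\Gamma,\eta)+O(\log\delta/\delta).\tag{1}$$

*Proof.* Choose $a\in\mathbb Z^d$ that separates the exponents of $f$. Applying T4 to $z\mapsto f(xz^a)$ and averaging over $x\in\mathbb S^d$ gives $\lambda\{|f|\le s\}\ll s^{1/k}$.

We have $G=e(\Gamma^*)$, and by transference the dual lattice $\Gamma^*$ has covering radius $O(1/\delta)$. Its Voronoi cells therefore tile $\mathbb S^d$ by $|G|$ connected sets of equal measure and diameter $O(1/\delta)$, one around each point of $G$. If $|f|$ is not constant on $\mathbb S^d$, then by T3 the cells meeting $\{|f|=s\}$ have total measure $O(1/\delta)$, uniformly in $s$. Hence, in all cases,
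$$|G|^{-1}\#\{\omega\in G:|f(\omega)|\le s\}=\lambda\{|f|\le s\}+O(1/\delta).$$
This gives the first claim.

Integrating against $ds/s$ over $[\eta,\|f\|_1]$ shows that the mean of $\log\max(|f|,\eta)$ over $G$ equals its integral up to $O(\log\delta/\delta)$. That integral is $m(f)+O(\eta^{1/k})$. The mean differs from $S_f+T_f$ by $O(\log\delta/\delta)$, by the first claim. ∎

Since $f$ has $O(|G|/\delta)$ zeros on $G$, and each factor of $f$ is bounded above, a factorization $f=\prod p_i$ gives
$$\sum_iS_{p_i}(\Gamma)-O(1/\delta)\le S_f(\Gamma)\le m(f)+O(\log\delta/\delta).\tag{2}$$

As noted in [LSV2], the formula for $P_\Gamma$ in [LSV1, Lemma 2.1] needs a correction factor. The next lemma bounds it.

**Lemma 5.** *Let $f$ be the gcd of $\mathfrak a\neq 0$. Then $|G|^{-1}\log P_\Gamma\ge S_f(\Gamma)-O(\log\delta/\delta)$. If $\mathfrak a=(f)$, then also $|G|^{-1}\log P_\Gamma\le S_f(\Gamma)$.*

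*Proof.* Put $A=\mathbb Z^d/\Gamma$ and give $\mathbb R[A]$ its standard inner product. By duality, $P_\Gamma$ is the order of the torsion subgroup of $\mathbb Z[A]/\mathfrak a\mathbb Z[A]$. Let $Z=G\cap U(\mathfrak a)$. The real span of $\mathfrak a\mathbb Z[A]$ is
$$W=\{x\in\mathbb R[A]:x(\omega)=0\text{ for all }\omega\in Z\}.$$
Since $\mathbb Z[A]$ is unimodular, $\Lambda=\mathbb Z[A]\cap W$ and $\mathbb Z[A]\cap W^\perp$ have the same covolume $v\ge1$. The orthogonal projection of $\mathbb Z[A]$ to $W$ is $\Lambda^*$, of covolume $1/v$.

Multiplication by $f$ commutes with this projection, and on $W$ its determinant has modulus $\Pi=\prod_{\omega\in G\setminus Z}|f(\omega)|$. We have $\mathfrak a\mathbb Z[A]\subset f\Lambda^*$, with equality if $\mathfrak a=(f)$. Thus
$$P_\Gamma=[\Lambda:\mathfrak a\mathbb Z[A]]\ge\Pi/v^2,$$
with equality if $\mathfrak a=(f)$. Since $|Z|\ll|G|/\delta$, we have $\log\Pi\ge|G|(S_f-O(1/\delta))$. If $\mathfrak a=(f)$, then $\log\Pi=|G|S_f$.

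It remains to bound $v$. By T2, $Z$ is covered by a fixed finite family of cosets $\{x:x^m=\chi(m)\ \forall m\in M\}$. Here $0\ne M\subset\mathbb Z^d$ is a subgroup and $\chi$ has finite order. The ideal $\mathfrak a$ vanishes on these cosets and on their Galois conjugates.

If such a coset meets $G$, then $\chi$ factors through the image $\bar M$ of $M$ in $A$, and $|\bar M|\gg\delta$. The element
$$b=\sum_{m\in\bar M}\operatorname{Tr}_{\mathbb Q(\chi)/\mathbb Q}(\chi(m))\,u^m\in\mathbb Z[A]$$
has norm $O(|\bar M|^{1/2})$. It is nonzero at $\omega\in G$ exactly when $\omega|_M$ is a conjugate of $\chi$. So its translates span a subspace of $W^\perp$ of dimension $O(|G|/|\bar M|)$, and these subspaces together span $W^\perp$. Choose a basis of $W^\perp$ among the translates. Hadamard's inequality gives
$$\log v\ll\sum|G|\,\frac{\log(2|\bar M|)}{|\bar M|}\ll|G|\,\frac{\log\delta}\delta.\qquad∎$$

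## 4. The atoral estimate and Theorem 3

We sharpen the homoclinic argument of [LSV1], [LSV2] by working at one fixed scale.

**Proposition 6.** *Suppose $0\ne F\in R$, and some $g\in R$ coprime to $F$ vanishes on $U(F)$. Then $S_F(\Gamma)\ge m(F)-O(1/\delta)$. Consequently, by (1), $T_F(\Gamma,\delta^{-K})\ll\log\delta/\delta$ for every sufficiently large fixed $K$.*

*Proof.* By Łojasiewicz's inequality, after replacing $g$ by a power, the function $g/F$ extended by $0$ on $U(F)$ is as smooth as we wish (see [LSV2, Lemma 3.1]). Its Fourier coefficients then form a real sequence $w\in\ell^1(\mathbb Z^d)$ with $F*w=g$.

Let $\mathcal X=\{x\in(\mathbb R/\mathbb Z)^{\mathbb Z^d}:F*x=0\}$, which has entropy $m(F)$. Coprimality and duality give $g*\mathcal X=\mathcal X$. For finite $Q\subset\mathbb Z^d$, let $\operatorname{cov}(Q,\varepsilon)$ be the least number of sets covering $\mathcal X$ that have diameter at most $\varepsilon$ in each coordinate from $Q$. Put $\varepsilon_0=1/(2\|F\|_1)$ and $B_n=\{1,\dots,n\}^d$.

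*The scale $\varepsilon_0$ sees all the entropy.* Suppose $x,x'\in\mathcal X$ are $\varepsilon_0$-close on $B_n$. Lift their difference to $y\in[-\varepsilon_0,\varepsilon_0]^{B_n}$. Wherever $F*y$ is defined, it is an integer of modulus at most $1/2$, hence zero. These are $n^d-O(n^{d-1})$ independent linear equations, so $y$ lies in a subspace of dimension $O(n^{d-1})$. Covering a ball of that normed space gives
$$\operatorname{cov}(B_n,\varepsilon)\le\operatorname{cov}(B_n,\varepsilon_0)\,e^{O_\varepsilon(n^{d-1})}.$$
Therefore $m(F)=\limsup n^{-d}\log\operatorname{cov}(B_n,\varepsilon_0)$. If $Q$ is a set of representatives for $\mathbb Z^d/\Gamma$, then $(1+o(1))n^d/|G|$ translates of $Q$ cover $B_n$. Hence
$$|G|\,m(F)\le\log\operatorname{cov}(Q,\varepsilon_0).\tag{3}$$

*Choice of $Q$.* Fix $\rho$ with $\sum_{\|j\|_\infty>\rho}|w_j|\le\varepsilon_0/(4\|F\|_1)$. Let $Q'$ be the set of $j\in Q$ whose $\rho$-neighbourhood in $\mathbb Z^d$ lies in $Q$. The Voronoi cell $V$ of $\Gamma$ is convex, has volume $|G|$, and contains the ball of radius $\delta/2$. Take $Q$ to contain all integer points interior to $V$. The unit cubes centred at points of $Q'$ then cover $(1-c/\delta)V$ for a constant $c$. So $|Q\setminus Q'|\ll|G|/\delta$.

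*Approximation by periodic points.* Given $x\in\mathcal X$, write $x=g*x_0$ with $x_0\in\mathcal X$, and lift $x_0$ to $y\in[0,1)^{\mathbb Z^d}$. Then $z=F*y$ is integer valued, $\|z\|_\infty\le\|F\|_1$, and $x\equiv w*z\pmod 1$. Let $z'$ be the $\Gamma$-periodic sequence that agrees with $z$ on $Q$. Then $w*z'$ is within $\varepsilon_0/2$ of $w*z$ on $Q'$.

Use the notation of Lemma 5 for the ideal $(F)$. The Fourier transform of $w$ vanishes on $U(F)$, so $w*z'\in W$. Also $F*w*z'=g*z'\in\Lambda$. Thus $w*z'\in(F|_W)^{-1}\Lambda$, and it takes at most $\Pi=e^{|G|S_F}$ values modulo $1$. Hence
$$\operatorname{cov}(Q,\varepsilon_0)\le\Pi\cdot\lceil1/\varepsilon_0\rceil^{|Q\setminus Q'|},$$
and (3) completes the proof. ∎

*Proof of Theorem 3.* By Lemma 5 and (2), it suffices to prove
$$S_p(\Gamma)\ge m(p)-O(\log\delta/\delta)\tag{4}$$
for each irreducible factor $p$. For atoral $p$, including constants, use Proposition 6.

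If $p$ has rank 1, write $p=u^aq(u^m)$ with $q\in\mathbb Z[z]$. The map $\omega\mapsto\omega^m$ sends $G$ onto some $\mu_n$ with $n\gg\delta$. So $S_p(\Gamma)=S_q(n\mathbb Z)$. By Lemma 4 in one variable, $T_q$ has $O(1)$ terms, and by T5 each is $O(\log n)$. Now (1) gives (4). ∎

## 5. Boundedly many very small values at each level

In §§5–7, $f=\sum_{j=1}^kc_ju^{m_j}$ has rank $d$, with distinct $m_j$ and nonzero $c_j$. For $B\subset\{1,\dots,k\}$ put $f_B=\sum_{j\in B}c_ju^{m_j}$. Call a torsion point $\omega$ *nondegenerate* if
$$0<|f(\omega)|<1\quad\text{and}\quad|f_B(\omega)|\ge|f(\omega)|^{1/(4k)}\ \text{ for all nonempty proper }B.$$

**Proposition 7.** *There are $M_0,\kappa>0$ such that, for every $N$, at most $M_0$ nondegenerate points $\omega\in\mu_N^d$ have $L(\omega)\ge N^{1-\kappa}$.*

Passing to one variable and using root separation follows [H2] and [DH]. Here we treat many points simultaneously. They are then forced to come from a single algebraic number, which makes T6 applicable.

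*Proof.* Let $\iota$ be the index in $\mathbb Z^d$ of the lattice generated by the $m_j-m_k$. Fix an integer $M>\iota\exp(k(6k)^{3k})$, and put $n=Md$ and $\kappa=1/(2n)$.

Suppose $\omega_1,\dots,\omega_M\in\mu_N^d$ are distinct and nondegenerate, with $L_i:=L(\omega_i)\ge N^{1-\kappa}$. We derive a contradiction for large $N$; the remaining $N$ are absorbed into $M_0$. Put $Y=N^{1-1/n}$, so that $Y\log N=o(L_i)$.

*Step 1: one variable.* Let $N'\mid N$ be the order of $(\omega_1,\dots,\omega_M)$, and write this tuple as $e(a/N')$ with $a\in\mathbb Z^n$. The lattice $\mathbb Za+N'\mathbb Z^n$ has covolume $N'^{\,n-1}$. By Minkowski's theorem it contains a nonzero vector of sup norm at most $Y$, say congruent to $qa$ modulo $N'$.

Put $g=\gcd(q,N')$. The vector has the form $gb$ with $b\in\mathbb Z^n$. With $D=\|b\|_\infty\ge1$ we have $gD\le Y$. Let $q'$ be an inverse of $q/g$ modulo $N'/g$. Then $a\equiv q'b\pmod{N'/g}$. Writing $b=(b_1,\dots,b_M)$ and $\zeta=e(q'/N')$, we obtain
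$$\omega_i=\theta_i\zeta^{b_i},\qquad\theta_i\in\mu_g^d.$$

Let $\mathbb K=\mathbb Q(\mu_g)$. Multiply $f(\theta_iz^{b_i})$ by a power of $z$ to get $Q_i\in\mathcal O_{\mathbb K}[z]$ with $Q_i(0)\ne0$. This polynomial has degree $O(D)$ and at most $k$ terms, and $|Q_i(\zeta)|=e^{-L_i}$. Every conjugate of $Q_i$ has $\ell^1$-norm at most $\|f\|_1$. Taking norms shows that each nonzero coefficient has modulus at least $\|f\|_1^{-g}$.

*Step 2: a root near $\zeta$.* Apply to $Q_i$ the product of the operators $z\frac d{dz}-\nu$, where $\nu$ runs over all its exponents but one. This isolates one term and gives
$$\max_{0\le j<k}|Q_i^{(j)}(\zeta)|\ge e^{-O(g+\log 2D)}=e^{-o(L_i)}.$$
The maximum is therefore attained at some $j\ge1$. If $\alpha_i$ is a root of $Q_i$ nearest to $\zeta$, then $|Q_i^{(j)}(\zeta)/Q_i(\zeta)|\le(\deg Q_i/|\zeta-\alpha_i|)^j$. Since $j\le k-1$,
$$|\zeta-\alpha_i|\le e^{-L_i/k}.\tag{5}$$

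*Step 3: these roots coincide.* Let $\beta_1,\dots,\beta_s$ be the distinct roots of $P=\prod_iQ_i$, so $s=O(D)$. Let $c$ be the leading coefficient of $P$, and put $V=c^{s-1}\det(\beta_j^{\,l})_{1\le j\le s,\,0\le l<s}$.

By Gauss's lemma, $c$ times any product of distinct roots of $P$ is an algebraic integer. So $V^2$ is a nonzero element of $\mathcal O_{\mathbb K}$. All conjugates of $P$ have bounded Mahler measure. By Hadamard's inequality, all conjugates of $V^2$ have modulus at most $e^{O(D\log2D)}$. Subtracting one row from another first gives, in the same way,
$$|V|^2\le|\beta_j-\beta_{j'}|^2e^{O(D\log2D)}\qquad(j\ne j').$$
The norm of $V^2$ has modulus at least $1$, so
$$|\beta_j-\beta_{j'}|\ge e^{-O(gD\log2D)}\ge e^{-O(Y\log N)}.$$
By (5), all the $\alpha_i$ equal one number $\alpha\neq0$.

*Step 4: too many solutions.* The points $y_i=\theta_i\alpha^{b_i}$ satisfy $f(y_i)=0$. By (5), $\|y_i-\omega_i\|\le e^{-L_i/(2k)}$. They are distinct, because the $\omega_i$ are at mutual distance at least $1/N$. For nonempty proper $B$,
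$$|f_B(y_i)|\ge e^{-L_i/(4k)}-O(e^{-L_i/(2k)})>0.$$
So $(y_i^{m_j-m_k})_{j<k}$ solves $\sum_{j<k}(-c_j/c_k)x_j=1$ without vanishing subsum. It lies in $(\mu_g\alpha^{\mathbb Z})^{k-1}$, a group of rank at most $k-1$. The map $y\mapsto(y^{m_j-m_k})_j$ has kernel of order $\iota$. We thus have at least $M/\iota$ solutions, contradicting T6. ∎

## 6. A polylogarithmic count over all levels

**Proposition 8.** *There is $C_0$ such that, for large $X$, at most $(\log X)^{C_0}$ nondegenerate points of order at most $X$ have $L(\omega)\ge(\log X)^{C_0}$.*

The proof follows the Bombieri–Pila–Wilkie strategy, which Habegger [H1] adapted to approximations. A Wronskian supplies the quantitative transcendence needed on subvarieties of growing degree.

*Proof.* Put $\ell=\log X$ and $\Theta=\ell^{C_0}$. Let $\Sigma$ be the set of $t\in[0,1)^d$ for which $e(t)$ is one of the points being counted. Each $t\in\Sigma$ has a common denominator at most $X$.

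We write "poly" for a bound $\ell^{O(1)}$ whose exponent does not depend on $C_0$. An integer polynomial is *tame* if its degree and logarithmic height are poly. A nonzero value of a tame polynomial at $t\in\Sigma$ has modulus at least $e^{-\mathrm{poly}}$.

An *$s$-chart* is a set
$$Z=\{y\in\mathbb R^d:H_1(y)=\dots=H_{d-s}(y)=0,\ J(y)\ne0\}.$$
Here the $H_i$ are tame, $s$ of the coordinates are declared free, and $J$ is the Jacobian determinant of the $H_i$ in the other coordinates. Thus $Z$ is an analytic $s$-manifold on which the free coordinates are local coordinates.

The space $\mathbb R^d$ is a $d$-chart. By Bézout's theorem, a $0$-chart has poly many points. So it suffices to prove the following claim and apply it $d$ times, choosing $C_0$ at the end.

**Claim.** *If $Z$ is an $s$-chart with $s\ge1$, then $\Sigma\cap Z$ is covered by poly many $(s-1)$-charts.*

Say $y_1,\dots,y_s$ are free. Cramer's rule gives vector fields $\xi_1,\dots,\xi_s$ with tame coefficients that annihilate $H_1,\dots,H_{d-s}$ and act on $Z$ as $J\,\partial/\partial y_i$.

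*Step 1: cutting by a tame polynomial $H$.* Consider the points $t\in Z$ where $H$ vanishes, but near which $H|_Z$ is not identically zero. We show that poly many $(s-1)$-charts cover them.

The order $\nu$ of $H|_Z$ at such a point is at most $\deg H\prod\deg H_i$. To see this, add $s-1$ generic affine equations in the free coordinates through $t$. Then $t$ becomes an isolated solution of multiplicity $\nu$, and Bézout's theorem applies.

Since $J(t)\ne0$, some $H'=\xi_1^{\beta_1}\cdots\xi_s^{\beta_s}H$ with $|\beta|=\nu-1$ has order exactly $1$ on $Z$ at $t$. This polynomial is tame. Adjoining it to the $H_i$ and dropping a suitable free coordinate gives an $(s-1)$-chart containing $t$. There are poly many choices.

*Step 2: the remaining points lie near a set of dimension at most $s-1$.* Put $\xi=\xi_1$ and $q_j=\xi\langle m_j,y\rangle$. By Step 1, we may discard the points $t$ at which some $q_i-q_j$ vanishes without vanishing identically on $Z$ near $t$.

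Take a remaining $t\in\Sigma\cap Z$. Partition $\{1,\dots,k\}$ into $p$ blocks $B$ according to the value of $q_j(t)$. Since $\xi(t)\ne0$ and $f$ has rank $d$, we have $p\ge2$.

Let $\gamma$ be the integral curve of $\xi$ with $\gamma(0)=t$. For $|\tau|\le\tau_0=e^{-\mathrm{poly}}$, it stays in $Z\cap[-1,2]^d$ and has speed at most $e^{\mathrm{poly}}$. If $i,j$ lie in the same block, then $\langle m_i-m_j,\gamma(\tau)\rangle$ is constant, by analyticity. Choosing $j_B\in B$, we get
$$f(e(\gamma(\tau)))=\sum_Bf_B(e(t))\,w_B(\tau),\qquad w_B(\tau)=e^{2\pi i\langle m_{j_B},\gamma(\tau)-t\rangle}.$$
Let $\Psi(\tau)$ be this function divided by $\max_B|f_B(e(t))|$. Nondegeneracy gives $|\Psi(0)|\le e^{-\Theta/2}$. On $[-\tau_0,\tau_0]$, the derivatives of $\Psi$ and of the $w_B$ up to order $k$ are bounded by $e^{\mathrm{poly}}$.

The number $w_B^{(j)}(0)$ is a polynomial in $2\pi i$ of degree at most $j$. Its coefficients are values of tame polynomials at $t$, and the coefficient of $(2\pi i)^j$ is $q_{j_B}(t)^j$. Hence the Wronskian $\det(w_B^{(j)}(0))_{B,\,j<p}$ is a rational polynomial in $2\pi i$ of bounded degree and poly logarithmic height. Its leading coefficient is a nonzero Vandermonde determinant. By T7 the Wronskian has modulus at least $e^{-\mathrm{poly}}$. Cramer's rule then gives
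$$\max_{j<k}|\Psi^{(j)}(0)|\ge e^{-\mathrm{poly}}.$$

Put $\vartheta_j=\exp(-\Theta/(2\cdot3^j))$. If $C_0$ is large, there is a first $j$, with $1\le j<k$, such that $|\Psi^{(j)}(0)|>\vartheta_j=:\vartheta$. Then $|\Psi^{(j-1)}(0)|\le\vartheta^3$. Let $\psi$ be the real or imaginary part of $\Psi^{(j-1)}$, chosen so that $|\psi'(0)|>\vartheta/2$. For $C_0$ large, $4\vartheta^2\le\tau_0$ and $|\psi'|\ge\vartheta/4$ on $[-4\vartheta^2,4\vartheta^2]$. So $\psi$ has a simple zero in that interval.

It follows that $t$ lies within $4\vartheta^2e^{\mathrm{poly}}\le\exp(-\Theta/3^k)$ of
$$Z'=\bigcup_\phi\{y\in Z\cap[-1,2]^d:\phi(y)=0,\ \xi\phi(y)\ne0\}.$$
Here $\phi$ runs over the real and imaginary parts of $\xi^j(f\circ e)$ for $j<k$. The set $Z'$ does not depend on $t$ and has dimension at most $s-1$. It has the form required in T8, with poly degree.

*Step 3: an auxiliary polynomial.* Let $\operatorname{pr}$ be the projection to the free coordinates. Put $\Delta=\lceil\ell^s\rceil$ and $r=\lceil4s\Delta\ell\rceil$. For large $X$ we have $\Delta^s>6r^{s-1}$, and for large $C_0$ we have $\Theta/3^k\ge r$.

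By T8 there are poly many maps $\chi:(0,1)^{s-1}\to[-1,2]^s$, with derivatives up to order $r$ bounded by $3$, such that each remaining $\operatorname{pr}(t)$ is within $2e^{-r}$ of one of their images. Fix one such $\chi$.

For $a\in\{0,\dots,\Delta-1\}^s$, the derivatives of order $j\le r$ of the monomial $\chi^a$ are at most $3^{s\Delta}(s\Delta)^j$. Its Taylor coefficients at the centre of the cube are therefore at most $e^{O(\Delta)}$. Its Taylor polynomial of degree less than $r$ approximates it within $3^{s\Delta}(s^2\Delta)^r/r!\le e^{-r}$.

Consider the polynomials $H=\sum_ah_ay^a$ with integers $0\le h_a\le e^{r/2}$. There are at least $e^{r\Delta^s/2}$ of them. Each $H\circ\chi$ has at most $r^{s-1}$ Taylor coefficients of order less than $r$, all in $[-e^r,e^r]$. These coefficient vectors fall into at most $e^{3r^s}<e^{r\Delta^s/2}$ boxes of side $e^{-r}$.

The difference of two polynomials in the same box is a nonzero tame $H$ with
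$$|H\circ\chi|\le r^{s-1}e^{-r}+\Delta^se^{-r/2}.$$
If $\operatorname{pr}(t)$ is within $2e^{-r}$ of the image of $\chi$, then
$$|H(\operatorname{pr}(t))|\le e^{-r/2+O(\Delta)}<X^{-s\Delta}.$$
This rational number has denominator at most $X^{s\Delta}$, so it is zero. A nonzero polynomial in the free coordinates vanishes on no nonempty open subset of $Z$. Step 1 therefore applies to each of these poly many $H$, and the claim follows. ∎

## 7. Proof of Theorem 2

Let $\mathcal E$ be the set of nondegenerate $\omega$ with $L(\omega)\ge(\log(3\operatorname{ord}\omega))^{C_0}$. Proposition 8, summed over dyadic ranges of the order, gives (ii). Proposition 7 gives (iii). By Lemma 5, part (i) follows from
$$S_f(\Gamma)=m(f)-E_f(\Gamma)+O((\log\delta)^C/\delta).\tag{6}$$
Take $\eta=\delta^{-K}$ with $K$ a large constant. By (1), we must compare $T_f(\Gamma,\eta)$ with $E_f(\Gamma)$. Three kinds of points contribute to the difference.

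*Degenerate points.* For nonempty proper $B$, the polynomial $f$ does not divide $f_B$ over $\mathbb Q$. Indeed, comparison of Newton polytopes would make the quotient constant, whereas the supports differ. Since $f$ is irreducible, $f$ and $f_B$ are coprime. Put
$$F_B(u)=f(u)f(u^{-1})+f_B(u)f_B(u^{-1}),$$
which equals $|f|^2+|f_B|^2$ on $\mathbb S^d$.

The polynomials $f+jf_B$, $j\in\mathbb Z$, vanish on $U(F_B)$ and are pairwise coprime over $\mathbb Q$. So one of them, divided by its content, is coprime to $F_B$. Proposition 6 therefore applies to $F_B$.

If $0<|f(\omega)|<\eta$ and $\omega$ is not nondegenerate, then for some $B$
$$0<F_B(\omega)\le2|f(\omega)|^{1/(2k)}\le|f(\omega)|^{1/(4k)}.$$
These points contribute at most $4k\sum_BT_{F_B}(\Gamma,\eta^{1/(4k)})\ll\log\delta/\delta$ to $T_f$.

*Nondegenerate points outside $\mathcal E$.* We claim that for $0<s<1$,
$$\#\{\omega\in G\text{ nondegenerate}:|f(\omega)|\le s\}\ll|G|\big(s^{1/(2k)}+|G|^{-1/d}\big).\tag{7}$$
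By Minkowski's theorem there is a nonzero $v\in\Gamma^*$ with $\|v\|_\infty\le|G|^{-1/d}$. Let $q$ be the order of $e(v)$, and put $a=qv\in\mathbb Z^d$. The cosets of $\langle e(v)\rangle$ in $G$ have the form $\{\omega_0z^a:z\in\mu_q\}$.

The coefficients of $Q(z)=f(\omega_0z^a)$ are the numbers $f_B(\omega_0)$, where $B$ runs over the level sets of $j\mapsto\langle m_j,a\rangle$. These sets are proper because $f$ has rank $d$. Each such $|f_B|$ is constant on the coset; let $c$ be the largest value.

A point of the coset counted in (7) has $c\ge|f|^{1/2}>0$, and so $|Q(z)|\le s^{1/2}c$. This inequality defines $O(\|a\|_\infty)$ arcs, of total measure $O(s^{1/(2k)})$ by T4. They contain $O(qs^{1/(2k)}+q\|v\|_\infty)$ points of $\mu_q$. Summing over cosets proves (7).

Outside $\mathcal E$, a nondegenerate point of $G$ has $L\le Y:=(\log3|G|)^{C_0}$. By (7), such points contribute to $T_f$ at most a constant times
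$$\int_0^Y\Big(\min(\eta,e^{-y})^{1/(2k)}+|G|^{-1/d}\Big)dy\ll\frac{\log\delta}\delta+\frac{Y}{|G|^{1/d}}\ll\frac{(\log\delta)^{C}}\delta.$$
The last step uses $|G|^{1/d}\ge\delta$.

*Points of $\mathcal E$ with $|f|\ge\eta$.* By (ii), these contribute $O((\log|G|)^{C}\log\delta/|G|)$ to $E_f$, which is within the error term. This proves (6). ∎

## 8. Proof of Theorem 1

We first record two consequences of Theorem 2, for $f$ irreducible of rank $d$. Taking norms gives
$$L(\omega)\le\varphi(\operatorname{ord}\omega)\log\|f\|_1\qquad\text{if }f(\omega)\ne0.\tag{8}$$
If $N$ is the exponent of $G$, then (ii), (iii) and (8) yield
$$|G|E_f(\Gamma)\ll\varphi(N)+N^{1-\kappa}(\log 3N)^C\ll\varphi(N).\tag{9}$$

Next suppose that $|G|$ is large and $E_f(\Gamma)>\varepsilon\ge|G|^{-\kappa/2}$. Apply (ii) and (iii) with $N=|G|$. All but $M_0$ points together contribute at most $\varepsilon/2$ to $E_f$. Hence there is a *witness*
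$$\omega\in\mathcal E\cap G\quad\text{with}\quad L(\omega)\ge\varepsilon|G|/(2M_0).\tag{10}$$
By (8), $\operatorname{ord}\omega\gg\varepsilon|G|$. So $\Gamma$ has index $O(1/\varepsilon)$ in the lattice $\{m:\omega^m=1\}$. A given point is therefore a witness for $O(\varepsilon^{-d})$ subgroups.

Now let $\mathfrak a\ne0$ have gcd $f$. Up to a monomial, an irreducible factor $p$ of rank $d_p$ lies in $\mathbb Z[M_p]$ for a primitive sublattice $M_p\cong\mathbb Z^{d_p}$. Restriction of characters maps $G$ onto the dual group of $M_p/\Gamma_p$, where $\Gamma_p=\Gamma\cap M_p$. So $S_p(\Gamma)$ is the $d_p$-variable Riemann sum for $\Gamma_p$, and the shortest vector of $\Gamma_p$ has length $\gg\delta$.

Combining Lemma 5 with (2), (4) and (6) gives
$$\operatorname{Err}(\Gamma)\ge-\sum_pE_p(\Gamma_p)-O\Big(\frac{(\log\delta)^C}{\delta}\Big).\tag{11}$$
The sum runs over the toral factors of rank at least $2$, with multiplicity. In the other direction, $\operatorname{Err}\le o(1)$ by T1. For principal $\mathfrak a$, Lemma 5 and (2) give $\operatorname{Err}\le O(\log\delta/\delta)$.

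**(a)** Let $\mathcal B_p$ consist of the finite-index subgroups $\Gamma'\subset M_p$ with $E_p(\Gamma')>1/\log(3[M_p:\Gamma'])$. With finitely many exceptions, those of index at most $X$ have witnesses of order at most $X$. Each witness serves $O((\log X)^{d_p})$ of them. By (ii), there are $O((\log X)^C)$ such $\Gamma'$.

Let $\mathcal B=\{\Gamma:\Gamma_p\in\mathcal B_p\text{ for some }p\}$. By (11), $\operatorname{Err}\to0$ outside $\mathcal B$.

To count $\mathcal B$, fix $\Gamma'\subset M_p$ of index $I\le X$. A subgroup $\Gamma$ of index at most $X$ with $\Gamma_p=\Gamma'$ is determined by two data: its image in $\mathbb Z^d/M_p$, which has index at most $X/I$, and a homomorphism from that image to $M_p/\Gamma'$. The number of choices is
$$O\big((X/I)^{d-d_p}I^{d-d_p}\big)=O(X^{d-d_p}).$$
Since $d_p\ge2$, this proves (a). It also gives the count $O((\log X)^C)$ when every $d_p$ equals $d$.

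**(b)** If $\Gamma\subset r\mathbb Z^d$, then $\delta\ge r$ and $\Gamma_p\subset rM_p$. All $d_p\ge2$ invariant factors of $M_p/\Gamma_p$ are then divisible by $r$. The order of this group is thus at least $r$ times its exponent. By (9), $E_p(\Gamma_p)\ll1/r$, and (11) proves (b).

**(c)** Here $\Gamma_p=\Gamma$ for every $p$ in (11). The stated error bound follows from (9) and (11).

Let $\delta_0$ be large in terms of $\varepsilon$. A bad $\Gamma$ then has $E_p(\Gamma)\gg\varepsilon$ for some $p$. By (10) it has a witness with $L(\omega)\gg\varepsilon|G|$, where $L$ and $\kappa$ now refer to $p$.

Fix $p$, and consider any family of such subgroups whose indices lie in $[Y,Y^{1+\kappa}]$, with $Y\ge\delta_0$, and are totally ordered by divisibility. Let $I$ be the largest index. All the witnesses lie in $\mu_I^d$. For $\delta_0$ large they satisfy $L(\omega)\ge Y^{1-\kappa^2}\ge I^{1-\kappa}$. By (iii) there are at most $M_0$ witnesses, so the family has $O(\varepsilon^{-d})$ members.

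This applies in particular to subgroups of one fixed index. Finally, $O(\log\log X)$ intervals $[Y,Y^{1+\kappa}]$ cover $[\delta_0,X]$, which gives the last assertion. ∎
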